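\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1 :} }{\hfill$\square$\par\medskip}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\II{\mathcal{I}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title{\bf Global well-posedness and invariance of white noise for stochastic dissipative Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}\, We consider the periodic equations
$u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=\sqrt2|D_x|^\alpha\xi$, $0<\alpha\leq1$,
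where $\xi$ is a space-time white noise. Using Bourgain spaces which record both dispersion and dissipation, we construct a unique global pathwise solution for every mean zero datum in $H^s(\T)$, $s_\alpha<s<-1/2$, and we prove that white noise is the only invariant measure. For $\alpha=1$ we have $s_\alpha=-1$, and the result solves a problem of Richards on the stochastic KdV-Burgers equation.

\section{Introduction}
Our subject is the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=\sqrt2\,\phi|D_x|^\alpha\xi, & t\in\R_+,\ x\in\T,\\
u(0)=u_0,\end{array}\right.
\end{equation}
where $0<\alpha\leq1$, $\xi$ is a space-time white noise, and $\phi$ is a Fourier multiplier with a bounded, real and even symbol $(\phi_n)$. The main case is that of a constant symbol. Then (\ref{eq}) superposes the KdV equation
\begin{equation}\label{kdv}u_t+u_{xxx}+uu_x=0\end{equation}
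and the stochastic Burgers equation
\begin{equation}\label{bur}u_t+|D_x|^{2\alpha}u+uu_x=\sqrt2|D_x|^\alpha\xi,\end{equation}
and like both of them it formally preserves the spatial white noise.

The periodic KdV equation was solved in $L^2$ by Bourgain \cite{Bo93}, locally in $H^s$ for $s>-1/2$ by Kenig, Ponce and Vega \cite{KPV}, and in $H^{-1}$ by Kappeler and Topalov \cite{KT}. The invariance of white noise is due to Quastel and Valk\'o \cite{QV}, with another proof by Oh \cite{Oh1}. For (\ref{kdv}) forced by $\xi$, with no derivative on the noise, local solutions were built in \cite{Oh2}, and global ones for white noise data in \cite{OQS}. See also \cite{GOSW} for unconditional uniqueness with a smoother noise.

When $\alpha=1$, (\ref{bur}) is the derivative of the KPZ equation. It was studied through the Cole-Hopf transform in \cite{BG}, and solved pathwise by Hairer \cite{Ha}, see also \cite{GP1}. For general $\alpha$, stationary martingale solutions exist if $\alpha>1/2$ \cite{GJ}, and their law is unique if $\alpha>3/4$ \cite{GP2}. We refer to \cite{Ji} for recent a priori estimates. The value $3/4$ is critical for the scaling, and below it the pathwise theories of singular parabolic equations do not apply.

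\vskip 0.5cm

For $\alpha=1$, (\ref{eq}) is, up to constants, the stochastic KdV-Burgers equation studied by Richards \cite{Ri}, since $|D_x|\xi$ and $\partial_x\xi$ have the same law. He raised the problem of proving that it preserves white noise when $\phi=\mathrm{Id}$. Neither the Cole-Hopf transform nor complete integrability is available, and the first obstacle is to construct solutions at all. Richards obtained local well-posedness for $\phi=|D_x|^{-r}$ with $r>13/16$, and global well-posedness in $L^2$ when $r>3/2$. These smoothed equations do not preserve white noise. To our knowledge the problem has remained open.

We solve it here for every $\alpha\in(0,1]$ and for all data in $H^s$, $s_\alpha<s<-1/2$, where
$$s_\alpha=\left\{\begin{array}{ll}-\frac{1+\alpha}2 & \textrm{ if }\ 0<\alpha\leq1/2,\\[1mm] -\frac3{5-2\alpha} & \textrm{ if }\ 1/2<\alpha\leq1.\end{array}\right.$$
The starting point is the method used by Vento \cite{Ve} for the deterministic equation on the line. In the spaces of Molinet and Ribaud \cite{MR}, a wave of frequency $N$ has modulation weight at least $N^{2\alpha}$, and this is inserted in dyadic block estimates of the type proved by Tao \cite{Tao}. The largest modulation then pays for the derivative, and the other two give a net gain. We show that the gain also controls the products with the noise, except when a frequency $N$ meets one below $\sqrt N$. These interactions are treated by iterating the equation once more and by Gaussian computations.

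Several other ideas are borrowed. We subtract the linear solution as in \cite{DD}, work with a modulation exponent $b<1/2$ as in \cite{Ri}, and add an $L^1_t$ component to the norm as in \cite{MV}. Partial second iteration for KdV comes from \cite{Bo97,Oh2}. We carry it out in a paracontrolled form \cite{GIP}, with a random operator among the data as in \cite{GKO}. Global existence rests on Bourgain's invariant measure argument \cite{Bo94}. To reach every datum we shift the noise, in the spirit of \cite{HM}, and we build the shift by an iteration of Lebeau-Robbiano type \cite{LR}.

\subsection{Notations}
We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $\alpha$, $s$ and a bound for $\phi$. The circle $\T=\R/2\pi\Z$ carries its normalized measure. Data, solutions and noise have mean zero, so that all frequencies range over $\Z_*=\Z\setminus\{0\}$, and $\|f\|_{H^s}^2=\sum|n|^{2s}|f_n|^2$. We have $\xi=\partial_tB$, with $B$ a two-sided cylindrical Wiener process on real mean zero $L^2(\T)$. For $M\leq\infty$, $\Pi_M$ is the projection on $|n|\leq M$. We set
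$$\LL=\partial_t+\partial_x^3+|D_x|^{2\alpha},\quad \NN(u)=-\tfrac12\partial_x(u^2),\quad \lambda_n=|n|^{2\alpha}.$$
The multipliers $U(t)$ and $W(t)$ have symbols $e^{itn^3}$ and $e^{itn^3-t\lambda_n}$. With $\sigma=\tau-n^3$ and $w_n(\sigma)=|i\sigma+\lambda_n|\geq1$, the spaces of \cite{MR} are given by
$$\|u\|_{X^{b,s}}^2=\sum_n|n|^{2s}\int_\R w_n(\sigma)^{2b}|\widehat u(\tau,n)|^2d\tau.$$
We fix an even $\psi\in\C_0^\infty(\R)$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$.

\subsection{Main results}
We begin with a periodic version of the bilinear estimate of \cite{Ve}.

\begin{theorem}\label{thbil}
If $s_\alpha<s<-1/2$, there is $b\in(0,1/2)$ such that
\begin{equation}\label{bil}\|\partial_x(uv)\|_{X^{-b,s}}\lesssim\|u\|_{X^{b,s}}\|v\|_{X^{b,s}}.\end{equation}
\end{theorem}

For constant $\phi\neq0$, the solution of the linear stochastic equation does not belong to the space $X^{b,s}$ that we use, and $uu_x$ has to be given a meaning. This is done in Definition \ref{defsol}, which reduces to the Duhamel formula when $\phi$ has finite support. For $M<\infty$ we also consider the Galerkin system
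\begin{equation}\label{gal}\LL u^M=\Pi_M\NN(u^M)+\sqrt2\,\Pi_M\phi|D_x|^\alpha\xi,\quad u^M(0)=\Pi_Mu_0.\end{equation}

\begin{theorem}\label{thloc}
Let $0<\alpha\leq1$ and $s_\alpha<s<-1/2$. Almost surely, for all $u_0\in H^s$, (\ref{eq}) has a unique maximal solution $u\in\C([0,T^*),H^s)$, and $\|u(t)\|_{H^s}\to\infty$ as $t\to T^*$ if $T^*<\infty$. Each ball of $H^s$ is sent by $u_0\mapsto u$ into $\C([0,T],H^s)$ in a Lipschitz way, for some random $T>0$.

Let $u_0^k\to u_0$ in $H^s$, and let $\phi^k$ be uniformly bounded real even symbols which converge pointwise to $\phi$. Then the corresponding solutions satisfy, for all $T,\eta>0$,
\begin{equation}\label{conv}\PP\Big(T<T^*,\ \sup_{[0,T]}\|u^k-u\|_{H^s}>\eta\Big)\longrightarrow0,\end{equation}
where the supremum is infinite if $u^k$ is not defined on $[0,T]$. The same is true for the solutions of (\ref{gal}) with data $u_0^k$ and $M=M_k\to\infty$.
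\end{theorem}

Thus all these regularizations have the same limit, without renormalization. For $\beta>0$, let $\mu$ be the white noise of variance $\beta^2$, that is, the law of $\beta B(1)$. Here is our main result.

\begin{theorem}\label{main}
Let $0<\alpha\leq1$, $s_\alpha<s<-1/2$ and $\phi\equiv\beta>0$.
\begin{enumerate}
\item[(a)] For every $u_0\in H^s$, we have $T^*=\infty$ almost surely. The solutions form a Markov process on $H^s$, with a Feller semigroup $\mathcal P_t$.
\item[(b)] The measure $\mu$ is invariant, and $\|\mathcal P_tF\|_{L^2(\mu)}\leq e^{-t}\|F\|_{L^2(\mu)}$ if $\int Fd\mu=0$.
\item[(c)] For all $u_0\in H^s$ and $t>0$, the law of $u(t)$ is absolutely continuous with respect to $\mu$. It tends to $\mu$ in total variation as $t\to\infty$, uniformly for $u_0$ in bounded sets. In particular there is no other invariant probability measure on $H^s$.
\end{enumerate}
\end{theorem}

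\begin{remark}
For $\alpha=1$ the condition is $s>-1$. Theorem \ref{thloc} includes $\phi=0$, and the deterministic equation is ill-posed for $s<-1$ \cite{MV}, so only the endpoint is missing. We make no claim of optimality for $\alpha<1$. The condition $s<-1/2$ is imposed by the regularity of white noise.
\end{remark}

\begin{remark}
The theorems cover the range $\alpha<3/4$, where (\ref{bur}) is supercritical. The null set in Theorem \ref{main}(a) may depend on $u_0$.
\end{remark}

Section \ref{sec-pre} contains the linear estimates and the block estimate. In Section \ref{sec-bil} we prove Theorem \ref{thbil} and bound the products with the noise. The random terms are constructed in Section \ref{sec-sto}. Theorems \ref{thloc} and \ref{main} are proved in Sections \ref{sec-loc} and \ref{sec-main}.

\section{Preliminaries}\label{sec-pre}
From now on $s_\alpha<s<-1/2$ is fixed, and we write
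$$s=-\tfrac12-a,\qquad \kappa=\alpha-2a-\tfrac14(1-2a)\max(2\alpha-1,0).$$
The assumption on $s$ gives $0<a<1/2$ and $\kappa>0$. We set
$$\eps=\tfrac14\min(a,\kappa),\quad \delta=\tfrac\eps{30},\quad b=\tfrac12-\delta,\quad \nu=\tfrac\delta2,\quad s_+=-\tfrac12+\eps,$$
so that
\begin{equation}\label{par}a+2\eps\leq\alpha/2,\qquad \delta\leq1/240.\end{equation}
We abbreviate $X=X^{b,s}$, $X_+=X^{b,s_+}$ and $Y=X^{-b,s_+}$.

For $N\in\{1,2,4,\dots\}$, $P_N$ is the projection on $N\leq|n|<2N$. For $L\in N^{2\alpha}\{1,2,4,\dots\}$, $P_{N,L}$ is the composition of $P_N$ with the multiplier $\psi(\sigma/L)$ if $L=N^{2\alpha}$, and with $\psi(\sigma/L)-\psi(2\sigma/L)$ otherwise. Thus $w_n(\sigma)\sim L$ on the support of $P_{N,L}$. Denoting by $\|\cdot\|_*$ the norm of $L^1_tL^2_x+L^2_tL^2_x$, we define a space $V$ by
$$\|u\|_V=\|u\|_X+\Big(\sum_{N,L}N^{2s_+}L^{2b}\|P_{N,L}u\|_*^2\Big)^{1/2}.$$
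Clearly $X_+\hookrightarrow V$, and $\Pi_M\to\mathrm{Id}$ strongly on $V$ and on all the spaces $X^{c,s'}$.

\subsection{Linear estimates}
The operator $\LL^{-1}F(t)=\int_{-\infty}^tW(t-t')F(t')dt'$ has symbol $(i\sigma+\lambda_n)^{-1}$, so it is an isometry from $X^{c-1,s'}$ onto $X^{c,s'}$. Given $I=[t_0,t_0+T]$ with $T\leq1$, we put
$$\chi=\one_I(t),\qquad \II F=\chi\LL^{-1}(\chi\Pi_MF).$$

\begin{lemma}\label{lin}
The following statements hold uniformly in $I$ and $M$.
\begin{enumerate}
\item[(a)] Multiplication by $\chi$ is bounded on $X^{c,s'}$ for $|c|<1/2$, and
\begin{equation}\label{duh}\|\II F\|_{X^{b,s'}}+\|\II F\|_{\C(I,H^{s'})}\lesssim T^\nu\|F\|_{X^{-b,s'}}.\end{equation}
\item[(b)] $\|P_{N,L}\LL^{-1}F\|_{L^1_tL^2_x}\lesssim L^{-1}\|P_NF\|_{L^1_tL^2_x}$.
\item[(c)] The function $y=\one_{t\geq t_0}W(t-t_0)\varphi+\LL^{-1}(\chi g)$ satisfies
$$\|y\|_V+\|y\|_{\C(I,H^s)}\lesssim\|\varphi\|_{H^s}+\|g\|_{L^1(I,H^s)}.$$
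\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $c\geq0$ we have $\|u\|_{X^{c,s'}}\sim\|U(-t)u\|_{H^c_tH^{s'}_x}+\|u\|_{L^2_tH_x^{s'+2\alpha c}}$. Indicators of intervals are uniformly bounded multipliers of $H^c(\R)$ for $0\leq c<1/2$. The first claim follows, by duality if $c<0$.

The function $f=\LL^{-1}(\chi\Pi_MF)$ lies in $X^{1/2+\delta,s'}$ and vanishes for $t\leq t_0$. Hence $U(-t)f$ is $\delta$-H\"older with values in $H^{s'}$, which bounds the second term of (\ref{duh}). It also gives $\|\chi f\|_{X^{0,s'}}\lesssim T^{1/2}\|F\|_{X^{-b,s'}}$. We conclude by interpolation with $\|\chi f\|_{X^{(1-\delta)/2,s'}}\lesssim\|F\|_{X^{-b,s'}}$.

(b) The symbol of $P_{N,L}\LL^{-1}$ is supported in $|\sigma|\leq2L$, and its $j$-th derivative in $\sigma$ is $O(L^{-1-j})$, uniformly in $n$. This operator is therefore a convolution in time whose kernel has norm $O((1+L|t|)^{-2})$ on $L^2_x$.

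(c) By Minkowski's inequality we may assume $g=0$. Then $|\widehat y(\tau,n)|=|\varphi_n|/w_n(\sigma)$, which gives the bound in $X$ since $b<1/2$. The kernel bound in (b) yields
$$N^{s_+}L^b\|P_{N,L}y\|_{L^1_tL^2_x}\lesssim N^{a+\eps}L^{-1/2}\|\varphi\|_{H^s}.$$
This is summable because $L\geq N^{2\alpha}$ and $a+\eps<\alpha$. The bound in $\C(I,H^s)$ is clear.
\end{proof}

\subsection{Dyadic blocks}
Given three pairs $(N_j,L_j)$ as above, we order the frequencies as $N_{min}\leq N_{med}\leq N_{max}$, and likewise the modulations. The next lemma is of the type found in \cite{Bo93,Tao}. We include its short proof.

\begin{lemma}\label{block}
Let $u_j\in L^2(\R\times\T)$ have Fourier support in $\{N_j\leq|n|<2N_j,\ |\sigma|\leq2L_j\}$. Then $\int u_1u_2u_3$ vanishes unless
\begin{equation}\label{supp}N_{max}\sim N_{med},\qquad L_{max}\gtrsim N_1N_2N_3,\end{equation}
and
$$\Big|\int u_1u_2u_3\Big|\lesssim L_{min}^{1/2}\min\Big(N_{min},\big(1+\tfrac{L_{med}}{N_{max}}\big)^{1/2}\Big)^{1/2}\prod_{j=1}^3\|u_j\|_{L^2}.$$
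\end{lemma}

\begin{proof}
The interacting frequencies satisfy $\sum n_j=0$ and $\sum\sigma_j=-3n_1n_2n_3$, whence (\ref{supp}). Assume $L_3=L_{max}$. By Cauchy-Schwarz, it suffices to bound the measure of the admissible $(\tau_1,n_1)$ for fixed $(\tau_3,n_3)$. For each $n_1$, the variable $\tau_1$ lies in an interval of length $O(L_{min})$. We may suppose that $n_1$ takes $O(N_{min})$ values: this is automatic unless $N_3=N_{min}$, and in that case we cut $u_1,u_2$ into frequency intervals of length $N_3$ and use orthogonality.

Moreover $q(n_1)=3n_1n_3(n_1+n_3)$ lies in an interval of length $O(L_{med})$. If $N_3\sim N_{max}$, then $|q''|\sim N_{max}$, and there are $O(1+(L_{med}/N_{max})^{1/2})$ values of $n_1$. If $N_3\ll N_{max}$, then $|q'|\sim N_{min}N_{max}$, and their number is
$$\lesssim\min\Big(N_{min},1+\frac{L_{med}}{N_{min}N_{max}}\Big)\lesssim1+\Big(\frac{L_{med}}{N_{max}}\Big)^{1/2}.$$
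\end{proof}

Under (\ref{supp}), and with $N=N_{max}$, the dispersion gives
\begin{equation}\label{disp}
(N_1N_2N_3)^{1/2}(L_1L_2L_3)^{-b}\lesssim L_{max}^{-\delta}N^{12\delta}(L_{min}L_{med})^{-1/2},
\end{equation}
while the dissipation, through $L_j\geq N_j^{2\alpha}$, gives
\begin{equation}\label{diss}L_{med}\gtrsim N^{2\alpha},\qquad (L_{min}L_{med})^{-1/2}\lesssim(N_{min}N)^{-\alpha}.\end{equation}
The sum of $L_{max}^{-\delta}$ over all the parameters obeying (\ref{supp}) is finite. Below it is therefore enough to bound each block by $CL_{max}^{-\delta}$.

\section{Bilinear estimates}\label{sec-bil}
In a block, we write $N=N_{max}$ and $f_j=P_{N_j,L_j}f$. To estimate $\partial_xf$ in $X^{-b,-1/2+c}$, we integrate $f$ against $h$ in the unit ball of $X^{b,-1/2-c}$, so that
\begin{equation}\label{test}\|h_3\|_{L^2}\lesssim N_3^{1/2+c}L_3^{-b}.\end{equation}

\begin{proof}[Proof of Theorem \ref{thbil}]
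Take $\|u\|_X=\|v\|_X=1$ and $c=-a$. We have $N_1N_2/N_3\lesssim N^2/N_{min}$. We apply Lemma \ref{block} with $\min(x,x')^{1/2}\leq x^a(x')^{1/2-a}$, and then (\ref{disp}) and (\ref{diss}). This gives
\begin{align*}
\Big|\int u_1v_2h_3\Big|&\lesssim L_{max}^{-\delta}N^{12\delta}\Big(\frac{N_1N_2}{N_3}\Big)^aN_{min}^aL_{med}^{-1/2}\Big(1+\frac{L_{med}}N\Big)^{\frac{1-2a}4}\\
&\lesssim L_{max}^{-\delta}N^{12\delta+2a-\alpha}(1+N^{2\alpha-1})^{\frac{1-2a}4}\lesssim L_{max}^{-\delta}N^{12\delta-\kappa},
\end{align*}
and $12\delta\leq\kappa$.
\end{proof}

\begin{proposition}\label{propV}
Uniformly in $M$, $\|\LL^{-1}\Pi_M\partial_x(uv)\|_V\lesssim\|u\|_X\|v\|_X$.
\end{proposition}

\begin{proof}
Normalize $u,v$ as before. The $X$ norm is bounded by Theorem \ref{thbil}.

\underline{Case $\alpha\leq1/2$ :} With $c=\eps$, Lemma \ref{block} gives
$$\Big|\int u_1v_2h_3\Big|\lesssim L_{max}^{-\delta}N^{12\delta+2a+\eps}L_{med}^{-1/2}\Big(1+\frac{L_{med}}N\Big)^{1/4}\lesssim L_{max}^{-\delta}N^{12\delta+2a+\eps-\alpha}.$$
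The exponent is negative by (\ref{par}). Hence $\partial_x(uv)\in Y$, and $\LL^{-1}Y\subset X_+\subset V$.

\underline{Case $\alpha>1/2$ :} By Bernstein's inequality, $\|P_{N_3}(u_1v_2)\|_{L^1_tL^2_x}\lesssim N_{min}^{1/2}\|u_1\|_{L^2}\|v_2\|_{L^2}$. The function $P_{N_3,L_3}(u_1v_2)$ vanishes unless (\ref{supp}) holds. Since $L_3^{b-1}\leq L_3^{-b}$, Lemma \ref{lin}(b), (\ref{disp}) and (\ref{diss}) yield
$$N_3^{s_+}L_3^b\|P_{N_3,L_3}\LL^{-1}\Pi_M\partial_x(u_1v_2)\|_{L^1_tL^2_x}\lesssim L_{max}^{-\delta}N^{12\delta+2a+\eps-\alpha}N_{min}^{1/2-\alpha}\lesssim L_{max}^{-\delta}.$$
\end{proof}

The linear stochastic solution will be measured in the norm
$$\|F\|_{\mathcal E}=\sup_{N,L}N^{-1/2-\alpha-\delta}L^b\|P_{N,L}F\|_{L^\infty_{t,x}}.$$
Summing in $L$, we see that $P_NF$ is continuous and bounded by $CN^{1/2+3\delta}\|F\|_{\mathcal E}$. Thus $\mathcal E$ embeds in $\C_b(\R,H^s)$.

Let $S_N$ be the sum of the $P_{N'}$ with $N'\leq\sqrt N/8$. We write $n\prec j$ if $S_N$ retains the frequency $n$, where $N\leq|j|<2N$. This relation is even in $j$ and implies $16n^2\leq N$. We split $Av=-\partial_x(Fv)$ as $A_\uparrow v+A_\downarrow v+A_0v$, with
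$$A_\uparrow v=-\sum_N\partial_x(P_NF\,S_Nv),\qquad A_\downarrow v=-\sum_N\partial_xS_N(P_NF\,v).$$
No interaction occurs in both sums. So $A_0$ consists of the blocks $\int F_1v_2h_3$ with $N_2,N_3>\sqrt{N_1}/8$.

\begin{proposition}\label{propA}
The block expansions of these operators converge absolutely, and
$$\|A_\uparrow v\|_{X^{-b,s}}+\|A_0v\|_Y\lesssim\|F\|_{\mathcal E}\|v\|_X,\qquad \|A_\downarrow v\|_Y\lesssim\|F\|_{\mathcal E}\|v\|_V.$$
\end{proposition}

\begin{proof}
Normalize $F$ and $v$. By H\"older's inequality, (\ref{test}) and (\ref{disp}), the block $J=|\int F_1v_2h_3|$ obeys
\begin{equation}\label{J1}J\lesssim L_{max}^{-\delta}N^{13\delta}N_1^\alpha N_2^aN_3^c(L_{min}L_{med})^{-1/2}.\end{equation}
Since $N_1\min(N_2,N_3)\lesssim N_{min}N$, (\ref{diss}) gives
\begin{equation}\label{J2}J\lesssim L_{max}^{-\delta}N^{13\delta}N_2^aN_3^c\min(N_2,N_3)^{-\alpha}.\end{equation}

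\underline{Estimate of $A_\uparrow$ :} Here $c=-a$ and $N_2\leq N_3\sim N$. Thus $J\lesssim L_{max}^{-\delta}N^{13\delta-a}N_2^{a-\alpha}$.

\underline{Estimate of $A_0$ :} Here $c=\eps$, and $\min(N_2,N_3)\gtrsim N^{1/2}$ by (\ref{supp}). Thus $J\lesssim L_{max}^{-\delta}N^{13\delta+a+\eps-\alpha/2}$.

\underline{Estimate of $A_\downarrow$ :} Here $c=\eps$, $N_1\sim N_2\sim N$ and $N_3\leq N^{1/2}$, so that $L_1,L_2\gtrsim N^{2\alpha}$. If $L_3=L_{max}$, then (\ref{J1}) gives $J\lesssim L_{max}^{-\delta}N^{13\delta+a+\eps-\alpha}$. Otherwise $L_{min}L_{med}=L_3\min(L_1,L_2)$, and we use
$$\|v_2\|_*\leq N_2^{1/2-\eps}L_2^{-b},\qquad \|h_3\|_{L^\infty_tL^2_x}+\|h_3\|_{L^2}\lesssim L_3^{1/2}\|h_3\|_{L^2}.$$
Together with (\ref{disp}), these bounds give
$$J\lesssim L_{max}^{-\delta}N^{13\delta+\alpha-\eps}N_3^\eps\min(L_1,L_2)^{-1/2}\lesssim L_{max}^{-\delta}N^{13\delta-\eps/2}.$$
In each case the final exponents are negative, by (\ref{par}) and the choice of $\delta$.
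\end{proof}

\section{Stochastic estimates}\label{sec-sto}
Let $z(t)=\sqrt2\int_{-\infty}^tW(t-t')\phi|D_x|^\alpha dB(t')$. When $\phi$ has finite support and $M\leq\infty$, we take $F=z$ in the definition of $A_\uparrow,A_\downarrow$ and set
$$Z=\LL^{-1}\Pi_M\NN(z),\qquad G=\psi A_\downarrow Z,\qquad \KK=\psi A_\downarrow\LL^{-1}\Pi_MA_\uparrow,$$
where $\psi=\psi(t)$. These are the terms which Section \ref{sec-bil} does not control. We collect them in
$$\Xi(\phi,M)=(\psi z,\psi Z,G,\KK)\in\mathcal E\times X^{1-b,s}\times Y\times\mathcal B(X,Y),$$
and denote by $\|\Xi\|$ the sum of the four norms.

\begin{proposition}\label{propsto}
The definition of $\Xi$ extends to all bounded $\phi$, in such a way that $\E\|\Xi(\phi,M)\|^2\lesssim1$ and
$$\E\|\Xi(\phi^k,M_k)-\Xi(\phi,M)\|^2\to0$$
whenever $M_k\to M$ and $\phi^k\to\phi$ pointwise and boundedly.
\end{proposition}

We first collect some formulas. Let $\rho_\lambda(\sigma)=\lambda/(\pi(\sigma^2+\lambda^2))$. Then $\rho_\lambda*\rho_{\lambda'}=\rho_{\lambda+\lambda'}$, and
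\begin{equation}\label{calc}
\int\frac{\rho_\lambda(\sigma-x)}{|\sigma|^{2b}}d\sigma\lesssim\frac1{(|x|+\lambda)^{2b}},\qquad
\int\frac{\rho_\lambda(\sigma-x)}{(|\sigma|+\lambda)^{4b}}d\sigma\lesssim\frac1{(|x|+\lambda)^{4b}},
\end{equation}
as one sees by scaling to $\lambda=1$ and splitting at $|\sigma|=|x|/2$. The plane waves $e_{n,\sigma}=e^{inx+it(n^3+\sigma)}$ satisfy
$$\LL^{-1}e_{n,\sigma}=\frac{e_{n,\sigma}}{i\sigma+\lambda_n},\qquad e_{j,\sigma}e_{m,\sigma'}=e_{j+m,\sigma+\sigma'-\Omega(j,m)},\qquad \Omega(j,m)=3jm(j+m).$$
Since $w_n(\sigma+\sigma')\leq w_n(\sigma)(1+|\sigma'|)$, we also have $\|\psi e_{n,\sigma}\|_{X^{c,s'}}\lesssim|n|^{s'}w_n(\sigma)^c$ for $|c|\leq1$.

Taking the Fourier transform of $\xi$, we can write
$$z=\sum_j\phi_j\int\rho_{\lambda_j}(\sigma)^{1/2}e_{j,\sigma}\,\gamma(j,d\sigma),$$
where $\gamma$ is a complex white noise on $\Z_*\times\R$, not depending on $\phi$, with $\gamma(-j,-d\sigma)=\overline{\gamma(j,d\sigma)}$. We use the product formula for multiple Wiener integrals, and the bound $\E\|I_d(f)\|_H^2\leq d!\,\|f\|_{L^2(H)}^2$ for an integral of order $d$ with values in a Hilbert space $H$ \cite[Section 1.1]{Nu}.

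The contraction of two copies of $z$ is computed from
$$\int\frac{\rho_\lambda(\sigma_1)\,d\sigma_1}{i(x+\sigma_1)+\lambda'}=\frac1{ix+\lambda+\lambda'}.$$
We find $\E[A_\downarrow\LL^{-1}\Pi_MAe_{n,\sigma}]=\mathfrak m(n,\sigma)e_{n,\sigma}$, with
\begin{equation}\label{defm}
\mathfrak m(n,\sigma)=-n\sum_{j:\,n\prec j}\phi_j^2\one_{|j+n|\leq M}\frac{j+n}{D_j},\qquad D_j=i(\sigma-\Omega(j,n))+\lambda_j+\lambda_{j+n}.
\end{equation}
The result is the same with $A_\uparrow$ in place of $A$. For $\phi\equiv1$ and $M=\infty$ the series is not absolutely convergent, and we need a cancellation.

\begin{lemma}\label{lemm}
Let $\mathfrak m_N$ be the part of (\ref{defm}) with $N\leq|j|<2N$. For bounded $\phi$, and uniformly in $M,n,\sigma$,
$$|n|^{a+\eps+\alpha}w_n(\sigma)^{-2b}|\mathfrak m_N(n,\sigma)|\lesssim N^{-1/5}.$$
\end{lemma}

\begin{proof}
We may assume $16n^2\leq N$. Note that $a+\eps+\alpha\leq3\alpha/2\leq4\alpha b$.

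\underline{Case $|\sigma|\leq|n|N^2$ :} Since $|\Omega(j,n)|\geq2|n|N^2$, we have $|D_{\pm j}|\geq|n|N^2$. Also
$$|D_j-D_{-j}|\leq6n^2|j|+|\lambda_{j+n}-\lambda_{j-n}|\lesssim n^2N.$$
As $\phi$ is even, we group $j$ with $-j$:
$$\frac{n+j}{D_j}+\frac{n-j}{D_{-j}}=\frac n{D_j}+\frac n{D_{-j}}+\frac{j(D_{-j}-D_j)}{D_jD_{-j}}=O(N^{-2}).$$
The cutoff at $M$ leaves at most $2|n|$ terms unpaired, each of size $O(1/(|n|N))$. Hence $|\mathfrak m_N|\lesssim|n|/N\leq N^{-1/2}$. We conclude with $w_n^{-2b}\leq|n|^{-4\alpha b}$.

\underline{Case $|\sigma|>|n|N^2$ :} For $K\geq1$, there are $O(K^{1/2})$ integers $j$ with $|\sigma-\Omega(j,n)|\leq K$. Thus $\sum_j|D_j|^{-1}\lesssim1$ and $|\mathfrak m_N|\lesssim|n|N$. The left-hand side is then
$$\lesssim|n|^{5/2}N(|n|N^2)^{-1+2\delta}\leq N^{-1/4+5\delta}\leq N^{-1/5}.$$
\end{proof}

For bounded $\phi$ we define $\mathfrak m=\sum_N\mathfrak m_N$, and we call $\mathcal M$ the multiplier with this symbol. Since $s_+-s=a+\eps$, the lemma shows that $\mathcal M\in\mathcal B(X,Y)$. Each $\mathfrak m_N$ involves finitely many pairs $(n,j)$, and $|D_j|\geq1$. So $\mathcal M$ depends continuously on $(\phi,M)$ in operator norm.

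\medskip
\begin{proof}[Proof of Proposition \ref{propsto}]
We treat the four components in turn.

\textbf{Estimate of $z$}\\
The processes $\zeta_n(t)=\psi(t)e^{-itn^3}z_n(t)$ are orthogonal, and $\E|\zeta_n(t-h)-\zeta_n(t)|^2\lesssim\phi_n^2\lambda_n|h|$. For $L>N^{2\alpha}$ there is a fixed Schwartz function $\theta$ of mean zero such that
$$P_{N,L}(\psi z)=\int L\theta(Lh)\sum_{N\leq|n|<2N}e^{inx+itn^3}\big(\zeta_n(t-h)-\zeta_n(t)\big)dh.$$
The sum is Gaussian, and it vanishes unless $|t|\leq2$ or $|t-h|\leq2$. Put $q=8/\delta$ and $\Phi_N=\max_{N\leq|n|<2N}|\phi_n|$. Minkowski's inequality gives
$$\big(\E\|P_{N,L}(\psi z)\|_{L^q_{t,x}}^q\big)^{1/q}\lesssim\Phi_NN^{1/2+\alpha}L^{-1/2}.$$
For $L=N^{2\alpha}$ the same bound follows from $\E|z_n(t)|^2=\phi_n^2$. By Bernstein's inequality, passing to $L^\infty_{t,x}$ costs a factor $(N^4L)^{1/q}$. Hence
$$(\E\|\psi z\|_{\mathcal E}^2)^{1/2}\lesssim\sum_NN^{-\delta/2}\Phi_N.$$
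As $z$ is linear in $\phi$, this gives the convergence too.

\medskip
Apart from the terms involving $\mathcal M$, each kernel below is a fixed kernel multiplied by $\one_{|k|\leq M}$ and by values of $\phi$. By dominated convergence, it suffices to check that the fixed kernel is square integrable.

\textbf{Estimate of $Z$}\\
The derivative removes $\E z^2$, so $Z$ is a double integral. Let $j,m$ be the input frequencies and $k=j+m\neq0$. By (\ref{calc}), the squared norm of the kernel of $\psi Z$ is at most a constant times
\begin{align*}
\sum_{j,m}|k|^{2s+2}\int\frac{\rho_{\lambda_j+\lambda_m}(\sigma+\Omega(j,m))}{w_k(\sigma)^{2b}}d\sigma&\lesssim\sum_k|k|^{1-2a}\sum_{j+m=k}|jmk|^{-2b}\\
&\lesssim\sum_k|k|^{-1-2a+6\delta}<\infty.
\end{align*}
We shall also need the quantity
$$\Sigma_k=k^2\sum_{j+m=k}\int\frac{\rho_{\lambda_j+\lambda_m}(\sigma+\Omega(j,m))}{\sigma^2+\lambda_k^2}d\sigma=\frac{\pi k^2}{\lambda_k}\sum_{j+m=k}\rho_{\lambda_j+\lambda_m+\lambda_k}(\Omega(j,m)).$$
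Since $\lambda_j/\lambda_k\leq1+j^2/k^2$, it satisfies
\begin{equation}\label{Sig}\Sigma_k\lesssim\sum_{j+m=k}\Big(\frac1{j^2m^2}+\frac1{k^2m^2}+\frac1{k^2j^2}\Big)\lesssim k^{-2}.\end{equation}

\textbf{Estimate of $G$}\\
We have $Z=\frac12\LL^{-1}\Pi_MAz$, and the outer copy of $z$ can be contracted with either inner copy. So $G$ is the sum of $\psi\mathcal Mz$ and of a triple integral. By Lemma \ref{lemm}, the kernel of $\psi\mathcal Mz$ is dominated, uniformly in $(\phi,M)$, by a function of squared norm
$$\lesssim\sum_n|n|^{2s-2\alpha}\int w_n(\sigma)^{2b}\rho_{\lambda_n}(\sigma)d\sigma\lesssim\sum_n|n|^{2s}<\infty.$$
This kernel is pointwise continuous in $(\phi,M)$, so dominated convergence applies again.

In the triple integral, let $k$ be the frequency of $Z$, $l$ that of the outer copy of $z$, and $n=k+l\prec l$. Then $|l|\sim|k|\gtrsim n^2$. By (\ref{calc}), integrating the output weight $w_n^{-2b}$ against $\rho_{\lambda_l}$ gives $O(\lambda_k^{-2b})$. In view of (\ref{Sig}), the squared norm of the kernel is
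$$\lesssim\sum_k\sum_{n^2\lesssim|k|}|n|^{1+2\eps}\lambda_k^{-2b}\Sigma_k\lesssim\sum_k|k|^{-1+\eps-4\alpha b}<\infty.$$

\textbf{Estimate of $\KK$}\\
We have $\KK=\psi\mathcal M+\KK'$, where each $\KK'e_{m,\sigma_0}$ is a double integral. Expanding in plane waves and using Cauchy-Schwarz, we get the Hilbert-Schmidt bound
\begin{equation}\label{HS}\|\KK'\|_{\mathcal B(X,Y)}^2\lesssim\sum_m|m|^{1+2a}\int|\sigma_0|^{-2b}\|\KK'e_{m,\sigma_0}\|_Y^2d\sigma_0.\end{equation}
Let $(j,\sigma_1)$ and $(l,\sigma_2)$ be the variables of the inner and outer copies of $z$. Set $k=j+m$, $n=k+l$, $\Omega=\Omega(j,m)$ and $\Omega'=\Omega(l,k)$. Since $m\prec j$ and $n\prec l$,
$$|j|\sim|l|\sim|k|\gtrsim m^2+n^2,\qquad |\Omega|\sim|m|k^2,\qquad |\Omega'|\sim|n|k^2.$$
Take the intermediate modulation $\sigma=\sigma_0+\sigma_1-\Omega$ as a variable in place of $\sigma_0$. The expectation of (\ref{HS}) is then at most $C\sum|m|^{1+2a}|n|^{1+2\eps}k^2Q_{m,k,n}$, where
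\begin{align*}
Q_{m,k,n}&=\int_{\R^3}\frac{\rho_{\lambda_j}(\sigma_1)\rho_{\lambda_l}(\sigma_2)\,d\sigma_1d\sigma_2d\sigma}{|\sigma-\sigma_1+\Omega|^{2b}(\sigma^2+\lambda_k^2)|\sigma+\sigma_2-\Omega'|^{2b}}\\
&\lesssim\frac1{\lambda_k}\int\frac{\rho_{\lambda_k}(\sigma)\,d\sigma}{(|\sigma+\Omega|+\lambda_k)^{2b}(|\sigma-\Omega'|+\lambda_k)^{2b}}\lesssim\frac1{\lambda_k|\Omega\Omega'|^{2b}}.
\end{align*}
We used the first bound of (\ref{calc}) twice, then Cauchy-Schwarz and the second bound. It remains to note that
$$\sum_k|k|^{-2-2\alpha+8\delta}\sum_{m^2,n^2\lesssim|k|}|m|^{2a+2\delta}|n|^{2\eps+2\delta}\lesssim\sum_k|k|^{-1-2\alpha+a+\eps+10\delta},$$
which is finite by (\ref{par}).
\end{proof}

We write $\Xi_\ell$ for the same object built from $\xi(\ell+\cdot)$, $\ell=0,1,2,\dots$ It has the law of $\Xi$, and it plays on $[\ell,\ell+1]$ the role that $\Xi$ plays on $[0,1]$.

\section{Proof of Theorem \ref{thloc}}\label{sec-loc}
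With Section \ref{sec-main} in mind, we add a force $g$. On $I=[t_0,t_0+T]\subset[0,1]$ we consider
\begin{equation}\label{eqg}\LL u=\Pi_M\NN(u)+\sqrt2\,\phi|D_x|^\alpha\xi+g,\qquad u(t_0)=u_0.\end{equation}
The operators $A_\uparrow,A_\downarrow,A_0$ are now built from $F=\psi z$, and we set
$$y=\one_{t\geq t_0}W(t-t_0)\big(u_0-z(t_0)-Z(t_0)\big)+\LL^{-1}(\chi g).$$
Suppose first that $\phi$ has finite support. Since $\II\NN(z)=\chi(Z-W(t-t_0)Z(t_0))$, the Duhamel formula for $v=\chi(u-z)\in X$ reads
\begin{equation}\label{ans}v=\chi(Z+y)+p+r,\end{equation}
with $p=\II[A_\uparrow v+\NN(v)]$ and $r=\II[A_0v+A_\downarrow v]$. Here $r\in X_+$, because $A_\downarrow v$ has finitely many modes. Inserting (\ref{ans}) in $A_\downarrow v$, we obtain the equivalent system
\begin{equation}\label{sys}
\left\{\begin{array}{l}p=\II\big[A_\uparrow v+\NN(v)\big],\\[1mm]
r=\II\big[A_0v+G+\KK v+A_\downarrow\big(y+\LL^{-1}\Pi_M\NN(v)+r\big)\big]\end{array}\right.
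\end{equation}
for $(p,r)\in X\times X_+$, where $v$ is given by (\ref{ans}). By the two previous sections, this system makes sense for all bounded $\phi$.

\begin{definition}\label{defsol}
A function $u\in\C([0,T'),H^s)$ with $u(0)=u_0$ solves (\ref{eq}) if the following holds. Every $t_0\in[0,T')$ is the left end of a nontrivial interval $I$, contained in some $[\ell,\ell+1]$, on which $u=z+v$, where $v$ is given by a solution $(p,r)\in X\times X_+$ of (\ref{ans})--(\ref{sys}) with datum $u(t_0)$, $M=\infty$, $g=0$ and noise $\Xi_\ell$.
\end{definition}

\begin{proposition}\label{proploc}
There is $C_0\geq1$, depending only on $\alpha$ and $s$, with the following property. Let $R\geq1$ and $T\leq T_R:=(C_0R^3)^{-1/\nu}$. Assume that $\|\Xi\|$, $\|u_0\|_{H^s}$ and $\|g\|_{L^1(I,H^s)}$ are at most $R$. Then (\ref{sys}) has a unique solution in the unit ball of $X\times X_+$, and $u=z+v$ satisfies:
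\begin{enumerate}
\item[(a)] $\|u\|_{\C(I,H^s)}\leq C_0R$;
\item[(b)] $u\in\C(I,H^s)$ depends continuously on $(u_0,\Xi,M)$, also as $M\to\infty$;
\item[(c)] if $u',y'$ correspond to other such data $u_0',g'$, with the same $\Xi$ and $M$, then
$$\|(u'-u)-(y'-y)\|_{\C(I,H^s)}\leq(T/T_R)^\nu\big(\|u_0'-u_0\|_{H^s}+\|g'-g\|_{L^1(I,H^s)}\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The norm $\|\Xi\|$ controls $z$ and $Z$ in $\C([0,1],H^s)$. By Lemma \ref{lin}, we have $\|y\|_V\lesssim R$, and $\|v\|_X\lesssim R$ for $(p,r)$ in the unit ball. Let $\Psi(p,r)$ be the right-hand side of (\ref{sys}). Theorem \ref{thbil}, Propositions \ref{propV} and \ref{propA}, and (\ref{duh}) give
\begin{gather*}
\|\Psi(p,r)\|\lesssim T^\nu R^3,\\
\|\Psi'(p',r')-\Psi(p,r)\|\lesssim T^\nu R^2\big(\|p'-p\|_X+\|r'-r\|_{X_+}+\|y'-y\|_V\big),
\end{gather*}
where $\Psi'$ corresponds to $(u_0',g')$. These bounds hold both in $X\times X_+$ and in $\C(I,H^s)^2$. For $C_0$ large, $\Psi$ is thus a $\frac12$-contraction of the unit ball. Statements (a) and (c) follow, since $u=z+Z+y+p+r$ on $I$.

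The same estimates and the strong convergence of $\Pi_M$ show that $\Psi(p,r)$ is continuous in $(u_0,\Xi,M)$ for fixed $(p,r)$. The contraction being uniform, we get (b).
\end{proof}

The Galerkin system is (\ref{eqg}) with $\phi,u_0,g$ replaced by $\Pi_M\phi,\Pi_Mu_0,\Pi_Mg$. For $v=u-z$ it is an ordinary differential equation. Its solution is global, because $\int v\NN(v)dx=0$ and the other terms are affine in $v$. By uniqueness for this equation, it agrees with the solution of Proposition \ref{proploc} on any interval where the latter applies.

\medskip
\underline{Existence :} By Proposition \ref{propsto}, there is a sequence $M_k\to\infty$ such that, almost surely, $\Xi_\ell(\Pi_{M_k}\phi,M_k)\to\Xi_\ell(\phi,\infty)$ for all $\ell$. Fix such a realization and any $u_0$. Let $T^*$ be the supremum of the $T\geq0$ for which $u^{M_k}$ converges in $\C([0,T],H^s)$, and let $u$ be the limit.

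Suppose that $u^{M_k}(t_0)$ converges for some $t_0\in[\ell,\ell+1)$, and take $R>\max(1,\|u(t_0)\|_{H^s},\|\Xi_\ell\|)$. By Proposition \ref{proploc}(b), $u^{M_k}$ converges on $[t_0,\min(t_0+T_R,\ell+1)]$ to the solution given by that proposition. It follows that $T^*>0$, that $u$ is a solution, and that $\|u(t)\|_{H^s}\to\infty$ at $T^*$ if $T^*<\infty$. The Lipschitz bound comes from Proposition \ref{proploc}(c).

\underline{Uniqueness :} All the operators in (\ref{sys}) are causal. This is clear when $\phi$ has finite support, and it passes to the limit. Hence a solution of (\ref{sys}), multiplied by $\one_{[t_0,t_0+T']}$, solves the system on $[t_0,t_0+T']$. Its norm is bounded independently of $T'$ by Lemma \ref{lin}(a), and is therefore $O(T'^\nu)$ by the system itself. For small $T'$ it is the fixed point of Proposition \ref{proploc}. Two solutions which agree at $t_0$ thus agree shortly after $t_0$, and by continuity as long as both exist.

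\underline{Convergence :} From any subsequence we can extract another one along which all the $\Xi_\ell$ converge almost surely. If $T<T^*$, choose $R$ larger than $1$, than $\sup_{[0,T]}\|u\|_{H^s}$ and than the $\|\Xi_\ell\|$ with $\ell\leq T$. Finitely many applications of Proposition \ref{proploc}(b) give $u^k\to u$ in $\C([0,T],H^s)$ along the extracted sequence. This proves (\ref{conv}) for both kinds of approximation, and completes the proof of Theorem \ref{thloc}.

\section{Proof of the main result}\label{sec-main}
Let $\phi\equiv\beta$, and let $\mu_M$ be the image of $\mu$ by $\Pi_M$. The system (\ref{gal}) is the sum of an Ornstein-Uhlenbeck equation and of the vector field $-u_{xxx}+\Pi_M\NN(u)$. The semigroup of the former preserves $\mu_M$, and it contracts centered functions in $L^2(\mu_M)$ by $e^{-t}$, since $\lambda_n\geq1$. The vector field is divergence free and conserves $\|u\|_{L^2}$, so its flow preserves $\mu_M$. The Lie-Trotter splitting converges, because the drift is locally Lipschitz and the solutions are global. Hence the semigroup $\mathcal P^M_t$ of (\ref{gal}) preserves $\mu_M$ (compare \cite{GJ,Ri}), and
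\begin{equation}\label{gap}\Big\|\mathcal P_t^MF-\int Fd\mu_M\Big\|_{L^2(\mu_M)}\leq e^{-t}\Big\|F-\int Fd\mu_M\Big\|_{L^2(\mu_M)}.\end{equation}

Let $\bar u^M$ be a stationary solution. Cut each unit interval into $\lceil1/T_R\rceil$ equal parts and apply Proposition \ref{proploc}(a) on each part. For every integer $\ell\geq1$ we get
\begin{equation}\label{stat}
\PP\Big(\sup_{[0,\ell]}\|\bar u^M\|_{H^s}>C_0R\Big)\leq\ell\,\PP(\|\Xi\|>R)+\ell\,\lceil1/T_R\rceil\,\mu(\|u\|_{H^s}>R).
\end{equation}
By Proposition \ref{propsto} and Fernique's theorem, this tends to $0$ as $R\to\infty$, uniformly in $M$. The next proposition transfers such bounds to arbitrary data.

\begin{proposition}\label{propcoup}
Let $R_0,\eta,t_*>0$. There are $T\in(0,t_*]$ and $C_1>0$ such that, for all $M<\infty$, all $\|u_0\|_{H^s}\leq R_0$ and all Borel functions $F$ on $\C(\R_+,H^s)$ with $|F|\leq1$,
\begin{gather}
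\PP\Big(\sup_{[0,T]}\|u^M\|_{H^s}>C_1\Big)\leq\eta,\label{c1}\\
\E|F(u^M(T+\cdot))|\leq\eta+C_1\big(\E|F(\bar u^M)|^2\big)^{1/2}.\label{c2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\tilde u_0$ have law $\mu_M$ and be independent of $\xi$. Choose $R\geq\max(1,R_0)$ such that, for all $M$, the event
$$\mathcal G=\{\|\Xi\|\leq R,\ \|\tilde u_0\|_{H^s}\leq R\}$$
has probability at least $1-\eta$. Put $R_1=(C_0+2)R$ and $T=\min(t_*,4^{-1/\nu}T_{R_1})$. On $\mathcal G$ we have $\|u^M\|_{\C([0,T],H^s)}\leq C_0R$, which gives (\ref{c1}).

We now steer the solution starting from $\tilde u_0$ onto $u^M$. For $j\geq0$, let
$$t_j=(1-2^{-j})T,\quad h_j=t_{j+1}-t_j,\quad K_j=h_j^{-1/\alpha},\quad \eps_j=2R\,2^{-\nu j(j+1)/2}.$$
Let $\tilde u$ solve the Galerkin system with datum $\tilde u_0$, the same noise, and a force $g$ defined inductively as follows. With $d_j=\tilde u(t_j)-u^M(t_j)$,
$$g(t)=-h_j^{-1}\one_{\{\|d_j\|_{H^s}\leq\eps_j\}}W(t-t_j)\Pi_{K_j}d_j,\qquad t_j\leq t<t_{j+1},$$
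and $g=0$ after $T$. This force is adapted. Since $|s|\leq1$,
\begin{equation}\label{cost}\int_0^\infty\|g\|_{L^2}^2dt\leq\Gamma:=\sum_jh_j^{-1}K_j^2\eps_j^2<\infty,\end{equation}
and $\Gamma$ is deterministic and independent of $M$. In particular $\tilde u$ is defined and continuous on $\R_+$.

We claim that $\|d_j\|_{H^s}\leq\eps_j$ for all $j$ on $\mathcal G$. This is true for $j=0$. If it holds for $j$, then $\|\tilde u(t_j)\|_{H^s}\leq R_1$, and the norm of $g$ in $L^1([t_j,t_{j+1}],H^s)$ is at most $\eps_j\leq R_1$. So Proposition \ref{proploc} applies to both solutions on $[t_j,t_{j+1}]$, with radius $R_1$. At time $t_{j+1}$ their linear parts $y$ differ by $W(h_j)(\mathrm{Id}-\Pi_{K_j})d_j$. Part (c) of that proposition gives
$$\|d_{j+1}\|_{H^s}\leq\big(e^{-1/h_j}+2(h_j/T_{R_1})^\nu\big)\eps_j\leq2^{-\nu(j+1)}\eps_j=\eps_{j+1},$$
where we used $h_j=2^{-j-1}T\leq2^{-j-2}$. The claim follows. By continuity $\tilde u(T)=u^M(T)$ on $\mathcal G$, and then $\tilde u=u^M$ on $[T,\infty)$.

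The force $g$ amounts to replacing $B$ by $B+\int_0^\cdot f$, where $f=(\sqrt2\beta)^{-1}|D_x|^{-\alpha}g$. By (\ref{cost}), $\int\|f\|_{L^2}^2dt\leq\Gamma':=\Gamma/(2\beta^2)$. Girsanov's theorem provides an equivalent probability $\mathbb Q$ under which $\tilde u$ has the law of $\bar u^M$, and $\E_{\mathbb Q}(d\PP/d\mathbb Q)^2\leq e^{\Gamma'}$. By Cauchy-Schwarz and stationarity,
$$\E|F(u^M(T+\cdot))|\leq\eta+\E|F(\tilde u(T+\cdot))|\leq\eta+e^{\Gamma'/2}\big(\E|F(\bar u^M)|^2\big)^{1/2}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Fix $u_0$ and an integer $\ell$. Take for $F$ in (\ref{c2}) the indicator of the paths whose $H^s$ norm exceeds $\Lambda$ somewhere on $[0,\ell]$. Using (\ref{stat}) and (\ref{c1}), and then letting $\eta\to0$, we obtain
$$\lim_{\Lambda\to\infty}\sup_M\PP\Big(\sup_{[0,\ell]}\|u^M\|_{H^s}>\Lambda\Big)=0.$$
On $\{T^*\leq\ell\}$, the sequence $u^{M_k}$ of Section \ref{sec-loc} satisfies $\sup_{[0,\ell]}\|u^{M_k}\|_{H^s}\to\infty$. By Fatou's lemma, $\PP(T^*\leq\ell)=0$.

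The solution is adapted, as a limit of Galerkin solutions. Let $F$ be bounded and continuous on $H^s$. By (\ref{conv}), $\mathcal P_tF(u_0)=\E F(u(t))$ is continuous, and $\mathcal P_t^MF(\Pi_Mu_0^M)\to\mathcal P_tF(u_0)$ whenever $u_0^M\to u_0$. We can therefore pass to the limit in
$$\E[F(u^M(t+t'))H]=\E[\mathcal P^M_{t'}F(u^M(t))H],$$
where $H$ is bounded and depends on the noise up to time $t$. This is the Markov property.

(b) For bounded continuous $F$, dominated convergence lets us pass to the limit in $\int\mathcal P^M_tFd\mu_M=\int Fd\mu_M$ and in (\ref{gap}). So $\mu$ is invariant, $\mathcal P_t$ is a contraction of $L^2(\mu)$, and the decay estimate extends by density.

(c) Let $R_0,\eta,t_*,T,C_1$ be as in Proposition \ref{propcoup}, and let $\|u_0\|_{H^s}\leq R_0$. Letting $M\to\infty$ in (\ref{c2}) gives
$$|\mathcal P_TF(u_0)|\leq\eta+C_1\|F\|_{L^2(\mu)}$$
for continuous $F$ on $H^s$ with $|F|\leq1$. This extends to Borel $F$ with $|F|\leq1$, by approximation in $L^2$ of the sum of $\mu$ and the law of $u(T)$. For a Borel set $E$ and $t\geq t_*$, take $F=\mathcal P_{t-T}\one_E-\mu(E)$. By (b),
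$$|\PP(u(t)\in E)-\mu(E)|\leq\eta+C_1e^{-(t-T)}\mu(E)^{1/2}.$$
Here $\eta$ and $t_*$ are arbitrary. The case $\mu(E)=0$ gives the absolute continuity. Letting $t\to\infty$ gives the convergence in total variation, uniformly for $\|u_0\|_{H^s}\leq R_0$. Finally, any invariant probability $\mu'$ satisfies $\mu'(E)=\int\mathcal P_t\one_E\,d\mu'\to\mu(E)$, so $\mu'=\mu$.
\end{proof}

\end{document}
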